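\documentclass[12pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calh}{\mathcal{H}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of scattering for stochastic NLS]{A short proof of scattering for stochastic nonlinear Schr\"odinger equations}
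\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Herr, R\"ockner and Zhang on almost sure
scattering, in the pseudo-conformal space and in the energy space, for defocusing
Schr\"odinger equations driven by linear multiplicative noise of finite total quadratic
variation. The energy-critical case is included. One supermartingale bound turns the noise
into a forcing term in the global Strichartz spaces, so that all dispersive estimates needed
are those of the free Schr\"odinger group. In the pseudo-conformal space this requires less
decay of the noise and yields stronger convergence. We also shorten the proof of scattering
with high probability for large non-conservative noise.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec-Intro}

The subject of this paper is the behavior at large times of the stochastic nonlinear
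Schr\"odinger equation
\begin{equation}\label{equa-x}
\begin{split}
 i\,dX&=\Delta X\,dt+\lambda F(X)\,dt-i\mu X\,dt+i\sum_{k=1}^N G_kX\,d\beta_k(t),\\
 X(0)&=X_0,
\end{split}
\end{equation}
on $\bbr^d$, $d\geq3$. Here $F(u)=|u|^{\alpha-1}u$ with $\alpha>1$, and $\lambda=\pm1$, the
defocusing sign being $\lambda=-1$. The $\beta_k$ are independent real Brownian motions for a
normal filtration $(\mathscr F_t)$ on $(\Omega,\mathscr F,\bbp)$, stochastic integrals are
It\^o integrals, and
\[
 G_k(t,x)=g_k(t)\phi_k(x),\qquad \mu=\frac12\sum_{k=1}^N|G_k|^2 .
\]
The noise is called conservative if $\Re G_k=0$ for all $k$.

The Cauchy problem for such equations was solved by de Bouard and Debussche
\cite{BD99,BD03} for some subcritical powers, and by Barbu, R\"ockner and Zhang
\cite{BRZ14,BRZ16} for all of them. The latter papers remove the stochastic integral by a
rescaling transformation. Another approach rests on the stochastic Strichartz estimates of
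Brze\'zniak and Millet \cite{BM14}, see \cite{H18,SW26}.

Without noise, defocusing solutions scatter in the pseudo-conformal space
$\Sigma=\{u\in H^1: xu\in L^2\}$ when $\alpha$ is energy-subcritical and $\alpha-1$ exceeds
the Strauss exponent
\[
 \alpha(d)=\frac{2-d+\sqrt{d^2+12d+4}}{2d},
\]
see \cite{GV79,T85,C03}. They scatter in $H^1$ when $1+4/d\leq\alpha\leq1+4/(d-2)$, see
\cite{GV85,CKSTT08,RV07,V07,D12}.

Herr, R\"ockner and Zhang \cite{HRZ19} proved that both results persist under a noise which
decays in time, and Zhang \cite{Z23} developed the critical cases further. These works study
the rescaled equation, which contains random first order terms. The proof in \cite{HRZ19}
uses global Strichartz estimates for variable coefficients, before and after a
pseudo-conformal transformation, the law of the iterated logarithm, and a comparison with
deterministic solutions. Scattering has since been obtained from the Duhamel formula in
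related settings: for the mass-critical equation on $\bbr^3$ \cite{FZ24,FXZ23}, for additive
noise \cite{BTYY24}, and for the quintic equation on $\bbr^3$ with conservative jump noise
\cite{LXYZ26}.

Our purpose is to prove the scattering theorems of \cite{HRZ19}, in full, from estimates for
the free group $S(t):=e^{-it\Delta}$. We first fix the notion of solution.

\begin{definition}
An $H^1$-solution to \eqref{equa-x} is a continuous adapted $H^1$-valued process for which
the integrated form of \eqref{equa-x} holds in $H^{-1}$.
\end{definition}

The standing assumption is that of \cite{HRZ19}.
\begin{itemize}
\item[(H0)] Each $g_k$ is real-valued, predictable, and belongs to
$L^\infty(\Omega\times[0,T])$ for all $T<\infty$. Each $\phi_k$ lies in
$C^\infty(\bbr^d;\mathbb C)$, and $|x|^2|\na^j\phi_k(x)|\to0$ as $|x|\to\infty$ for $j=1,2,3$.
\end{itemize}
Integrating along rays, we see that $\phi_k\in W^{1,\infty}$. We call $(\rho,\gamma)$ a
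Strichartz pair if $2\leq\gamma\leq\infty$ and $2/\gamma=d(1/2-1/\rho)$.

\begin{theorem}\label{Thm-GWP}
Assume $(H0)$, $\lambda=-1$ and $1<\alpha<1+4/(d-2)$. For $X_0\in H^1$, equation
\eqref{equa-x} has a unique global $H^1$-solution. For all $T<\infty$ and all Strichartz pairs
$(\rho,\gamma)$ we have $X\in L^\gamma(0,T;W^{1,\rho})$ a.s., and also
$xX\in L^\gamma(0,T;L^\rho)$ a.s.\ if $X_0\in\Sigma$.
\end{theorem}

This is known \cite{BRZ16,HRZ19}. A short proof is included in the Appendix, so that no
result of \cite{HRZ19} is used. For the critical power we make the same hypothesis as there.
\begin{itemize}
\item[(H0$'$)] If $\alpha=1+4/(d-2)$, the conclusion of Theorem \ref{Thm-GWP} holds.
\end{itemize}

If all $g_k$ are a.s.\ in $L^2(\bbr^+)$, we can define the rescaling function
\begin{equation}\label{vf*}
 \vf_*(t)=-\sum_{k=1}^N\phi_k\int_t^\infty g_k\,d\beta_k
          +\sum_{k=1}^N\phi_k\Re\phi_k\int_t^\infty g_k^2\,ds .
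\end{equation}
Let $V(t,s)$ denote the evolution operators on $H^1$ of the linear random equation
\begin{equation}\label{equa-lin}
 \partial_tv=-ie^{-\vf_*(t)}\Delta(e^{\vf_*(t)}v).
\end{equation}
They are constructed in Proposition \ref{Prop-V}. The first result is scattering in $\Sigma$.

\begin{theorem}\label{Thm-Sigma}
Let $X_0\in\Sigma$, $\lambda=-1$ and $1+\alpha(d)<\alpha\leq1+4/(d-2)$. Assume $(H0)$,
$(H0')$ and
\begin{equation}\label{g-Sigma}
 \int_0^\infty(1+t)^2g_k^2(t)\,dt<\infty\quad\text{a.s.},\qquad 1\leq k\leq N.
\end{equation}
Then almost surely there are $v_+,X_+\in\Sigma$ such that, as $t\to\infty$,

$(i)$ $e^{it\Delta}X(t)\to v_+$ and $e^{it\Delta}e^{-\vf_*(t)}X(t)\to v_+$ in $\Sigma$;

$(ii)$ $V(0,t)e^{-\vf_*(t)}X(t)\to X_+$ in $\Sigma$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3]{HRZ19}. Hypothesis $(H1)$ of that theorem requires
$\int_0^\infty(1+t^4)g_k^2\,dt\in L^\infty(\Omega)$, which implies \eqref{g-Sigma}. It also
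requires faster decay of $\na^j\phi_k$ and a condition of iterated logarithm type, which are
not needed here. The convergence in $(ii)$ is stated there in $H^1$.
\end{remark}

The second result is \cite[Theorem 1.5]{HRZ19}, on the energy space.

\begin{theorem}\label{Thm-H1}
Let $X_0\in H^1$, $\lambda=-1$ and $\max\{2,1+4/d\}\leq\alpha\leq1+4/(d-2)$. Assume $(H0)$,
$(H0')$ and $g_k\in L^2(\bbr^+)$ a.s.\ for all $k$. Then the conclusions of Theorem
\ref{Thm-Sigma} hold with $H^1$ in place of $\Sigma$.
\end{theorem}

The third is \cite[Theorem 1.7]{HRZ19}, on large non-conservative noise. See \cite{SZZ25} for
its extension to critical powers.

\begin{theorem}\label{Thm-Large}
Let $X_0\in\Sigma$ (resp.\ $H^1$), $\lambda=\pm1$ and $1<\alpha<1+4/(d-2)$. Assume $(H0)$,
that $\phi_k\equiv v_k$ are constants, and that $g_k\geq c_0>0$. Put
\[
 \vf(t)=\sum_{k=1}^N\Big(v_k\int_0^tg_k\,d\beta_k-v_k\Re v_k\int_0^tg_k^2\,ds\Big).
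\]
Then the probability that $X$ is global and $e^{it\Delta}e^{-\vf(t)}X(t)$ has a limit in
$\Sigma$ (resp.\ $H^1$) as $t\to\infty$ tends to $1$ as $\Re v_1\to\infty$.
\end{theorem}

The plan of the proof is as follows. We never rescale the nonlinear equation in Theorems
\ref{Thm-Sigma} and \ref{Thm-H1}. After multiplication by an integrating factor, the
pseudo-conformal energy of $X$ is a nonnegative supermartingale. This gives the deterministic
decay rate of $|X(t)|_{L^{\alpha+1}}$. It also shows that the noise term in the Duhamel
formula scatters and has finite global Strichartz norms, before any such bound is known for
$X$. The classical argument of \cite{GV79,T85}, in the form of \cite[Chapter 7]{C03}, then
applies path by path, with one Strichartz pair for the whole range of $\alpha$. That decay
estimates could be used is remarked, without proof, in \cite[Section 2]{HRZ19}.

In the energy space the same supermartingale makes the noise term small at late times, and we
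compare $X$ with a deterministic solution. Treating the stochastic convolution as an error in
such a comparison is an idea from \cite{FX21,OO20}. Its use for scattering in \cite{BTYY24},
and especially in \cite{LXYZ26}, is the closest precedent for Section \ref{Sec-H1}.

In both spaces, the assertions on $\vf_*$ and $V$ are linear consequences of the convergence
of $e^{it\Delta}X(t)$. For $V$ we use Kato's method of smooth perturbations \cite{K66},
restarting the rescaling on short intervals as in \cite{Z23}.

Sections \ref{Sec-Sigma}, \ref{Sec-H1} and \ref{Sec-Large} prove Theorems \ref{Thm-Sigma},
\ref{Thm-H1} and \ref{Thm-Large}, respectively. The linear estimates are collected in Section
\ref{Sec-Stri}. The Appendix justifies one It\^o formula and proves Theorem \ref{Thm-GWP}.

We write $|\cdot|_r$ for the norm of $L^r(\bbr^d)$, $(u,v)=\Re\int u\cdot\bar v\,dx$,
$\jx=(1+|x|^2)^{1/2}$ and $|g|^2=\sum_kg_k^2$. Constants $C$ are deterministic, and constants
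$K$ are random and a.s.\ finite.

\section{Scattering in the pseudo-conformal space}\label{Sec-Sigma}

In this section and the next, $\lambda=-1$, $1<\alpha\leq1+4/(d-2)$, and $(H0)$, $(H0')$ hold.
The preparations serve both spaces. Let $X_0\in\calh$, where either $\calh=\Sigma$ and
$\kappa=1$, or $\calh=H^1$ and $\kappa=0$. Set
\[
 \tau(t)=1+\kappa t,\qquad J(t)=\kappa x-2i\tau(t)\na,\qquad
 \Gamma(t)u=(u,\na u,J(t)u),
\]
and give $\calh$ the equivalent norm $|\Gamma(0)u|_2$. Since $S(t)xS(-t)=x-2it\na$,
\begin{equation}\label{commute}
 \Gamma(t)S(t-s)=S(t-s)\Gamma(s),\qquad |S(-t)u|_\calh=|\Gamma(t)u|_2 .
\end{equation}
Since $J=-2i\tau e^{-i\kappa|x|^2/(4\tau)}\na e^{i\kappa|x|^2/(4\tau)}$, the chain and product
rules give the pointwise bounds
\begin{equation}\label{pointwise}
 |\Gamma F(u)|\leq\alpha|u|^{\alpha-1}|\Gamma u|,\qquad
 |\Gamma(\psi u)|\leq C|\psi|_{W^{1,\infty}}(|\Gamma u|+\tau|u|).
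\end{equation}
Except in Section \ref{Sec-H1}, we use the exponents
\begin{equation}\label{exponents}
 p=\alpha+1,\qquad \nu=\frac{d(\alpha-1)}2,\qquad \frac2q=\frac\nu p,\qquad
 \frac1\theta=1-\frac2q .
\end{equation}
Then $H^1\subset L^p$ and $(p,q)$ is a Strichartz pair. At the critical power, $q=2$ and
$\theta=\infty$.

The mild form of \eqref{equa-x} is
\begin{align}
 S(-t)X(t)&=X_0+i\int_0^tS(-s)F(X)\,ds+M(t),\label{mild}\\
 M(t)&:=\sum_{k=1}^N\int_0^tS(-s)(G_kX)\,d\beta_k-\int_0^tS(-s)(\mu X)\,ds.\notag
\end{align}
By Theorem \ref{Thm-GWP} or $(H0')$, the Strichartz norms of $\Gamma X$ are finite on bounded
intervals. Hence $\Gamma F(X)\in L^{q'}(0,T;L^{p'})$ for $T<\infty$ by \eqref{pointwise}, and
\eqref{mild} and \eqref{Stri} show that $X$ is continuous in $\calh$.

The only a priori estimate we need concerns
\[
 E(t,u)=|u|_2^2+|J(t)u|_2^2+\tau(t)^2P(u),\qquad P(u)=\frac8p|u|_p^p .
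\]
Apart from the mass, this is the pseudo-conformal energy if $\kappa=1$, and eight times the
Hamiltonian if $\kappa=0$.

\begin{lemma}\label{Lem-E}
Let $\delta=\max\{2-\nu,0\}$. There is a constant $C_0$ such that
\[
 Z(t):=\tau(t)^{-\delta}\exp\Big(-C_0\int_0^t\tau^2|g|^2ds\Big)E(t,X(t))
\]
is a continuous nonnegative supermartingale. In particular, $\sup_{t\geq0}Z(t)<\infty$ a.s.
\end{lemma}

\begin{proof}
The real derivatives of $E(t,\cdot)$ at $u\in\calh$ are
\begin{align*}
 E'[v]&=2(u,v)+2(Ju,Jv)+8\tau^2(F(u),v),\\
 E''[v,v]&=2|v|_2^2+2|Jv|_2^2+8\tau^2(F'(u)v,v).
\end{align*}
It\^o's formula, which is verified in Section \ref{Sec-Ito}, gives
\begin{equation}\label{Ito}
\begin{split}
 dE(t,X)={}&\kappa(2-\nu)\tau P(X)\,dt
   +\Big(\frac12\sum_kE''[G_kX,G_kX]-E'[\mu X]\Big)dt\\
   &+\sum_kE'[G_kX]\,d\beta_k .
\end{split}
\end{equation}
The first drift term is at most $\kappa\delta\tau^{-1}E$. From
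$J(\psi u)=\psi Ju-2i\tau u\na\psi$ we get
$|J(\psi u)|_2\leq C\tau|\psi|_{W^{1,\infty}}E^{1/2}$, so the second is at most
$C_0\tau^2|g|^2E$. By the product rule, $Z$ is a local supermartingale. It is nonnegative, so
it is a supermartingale, and $\bbp(\sup Z>R)\leq Z(0)/R$.
\end{proof}

For the rest of the section we assume that
\begin{equation}\label{g-kappa}
 \int_0^\infty\tau^2|g|^2\,dt<\infty\quad\text{a.s.}
\end{equation}
This is the hypothesis of Theorem \ref{Thm-Sigma} if $\kappa=1$, and of Theorem \ref{Thm-H1}
if $\kappa=0$.

\begin{corollary}\label{Cor-M}
Almost surely, for all $t\geq0$,
\begin{equation}\label{decay}
 |X(t)|_{H^1}\leq K,\qquad |X(t)|_p^p\leq K\tau(t)^{-\min\{2,\nu\}} .
\end{equation}
Moreover, $M(t)$ converges a.s.\ in $\calh$ as $t\to\infty$, and $\eta(t):=S(t)M(t)$ satisfies
$\Gamma\eta\in L^\gamma(\bbr^+;L^\rho)$ a.s.\ for each Strichartz pair $(\rho,\gamma)$.
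\end{corollary}

\begin{proof}
Lemma \ref{Lem-E} gives $E(t,X(t))\leq K\tau^\delta$. We use this for the given $\kappa$ and
also for $\kappa=0$. We obtain \eqref{decay} and, as $\delta\leq2$, the bound
$|\Gamma X|_2\leq K\tau$. By \eqref{pointwise} and \eqref{g-kappa},
\[
 |\Gamma(G_kX)|_2\leq K\tau|g|\in L^2(\bbr^+),\qquad
 |\Gamma(\mu X)|_2\leq K\tau|g|^2\in L^1(\bbr^+).
\]
In view of \eqref{commute}, it remains to apply Lemma \ref{Lem-Stoch} to the stochastic
integrals in $M$, and \eqref{Stri} to the last integral.
\end{proof}

The next lemma reduces both theorems to one spacetime bound.

\begin{lemma}\label{Lem-Red}
Suppose that $\Gamma F(X)\in L^{\gamma'}(\bbr^+;L^{\rho'})$ a.s.\ for some Strichartz pair
$(\rho,\gamma)$. Then $(i)$ and $(ii)$ of Theorem \ref{Thm-Sigma} hold a.s.\ with $\calh$ in
place of $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{commute} and \eqref{Stri},
\[
 \Big|\int_{t_1}^{t_2}S(-s)F(X)\,ds\Big|_\calh
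 \leq C\|\Gamma F(X)\|_{L^{\gamma'}(t_1,t_2;L^{\rho'})}\to0\qquad\text{as }t_1,t_2\to\infty .
\]
So $S(-t)X(t)$ has a limit $v_+$ in $\calh$, by \eqref{mild} and Corollary \ref{Cor-M}.

By \eqref{g-kappa}, the local martingale $m_k(t)=\int_0^t\tau g_k\,d\beta_k$ converges a.s.
Integration by parts gives
\[
 \tau(t)\Big|\int_t^\infty g_k\,d\beta_k\Big|
 =\tau(t)\Big|\int_t^\infty\frac{dm_k}{\tau}\Big|\leq\sup_{s\geq t}|m_k(s)-m_k(t)|\to0 ,
\]
and also $\tau(t)\int_t^\infty g_k^2\,ds\leq\int_t^\infty\tau^2g_k^2\,ds\to0$. Let $\calb$ be
the algebra of functions with finite norm
\[
 |\psi|_\calb=|\psi|_\infty+\sum_{j=1}^3|\jx^2\na^j\psi|_\infty .
\]
It contains $\phi_k$ and $\Re\phi_k$, so \eqref{vf*} yields that a.s.
\begin{equation}\label{vf-small}
 \vf_*\in C(\bbr^+;\calb),\qquad \lim_{t\to\infty}\tau(t)|\vf_*(t)|_\calb=0 .
\end{equation}
For large $t$, \eqref{commute} and \eqref{pointwise} now give
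\[
 |S(-t)(e^{-\vf_*(t)}-1)X(t)|_\calh\leq C\tau(t)|\vf_*(t)|_\calb\,|S(-t)X(t)|_\calh\to0 .
\]
This proves $(i)$. Then $(ii)$ follows from Proposition \ref{Prop-V} with $w=e^{-\vf_*}X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Sigma}]
Let $\kappa=1$ and $h(t)=|X(t)|_p^{\alpha-1}$. By \eqref{decay},
$h(t)\leq K(1+t)^{-\min\{2,\nu\}(\alpha-1)/p}$. We have
\[
 \min\{2,\nu\}(\alpha-1)>p-\nu=p/\theta .
\]
Indeed, for $\nu\geq2$ the right-hand side is at most $\alpha-1$. For $\nu<2$ the inequality
reads $d\alpha(\alpha-1)>2(\alpha+1)$, which is equivalent to $\alpha>1+\alpha(d)$. Therefore
$h\in L^\theta(\bbr^+)$ and $\|h\|_{L^\theta(T,\infty)}\to0$ as $T\to\infty$, also when
$\theta=\infty$.

By \eqref{pointwise} and H\"older's inequality, on any interval $I$,
\begin{equation}\label{Holder}
 \|\Gamma F(X)\|_{L^{q'}(I;L^{p'})}\leq\alpha\|h\|_{L^\theta(I)}\|\Gamma X\|_{L^q(I;L^p)} .
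\end{equation}
Put $y(t)=\|\Gamma X\|_{L^q(0,t;L^p)}$, which is finite. From \eqref{mild}, \eqref{Stri} and
\eqref{Holder} we get, for $t>T$,
\[
 y(t)\leq C|X_0|_\Sigma+\|\Gamma\eta\|_{L^q(\bbr^+;L^p)}
   +C\|h\|_{L^\theta(0,T)}\,y(T)+C\|h\|_{L^\theta(T,\infty)}\,y(t).
\]
Choose $T=T(\omega)$ with $C\|h\|_{L^\theta(T,\infty)}\leq1/2$. Then the last term is absorbed,
and $y$ is bounded by Corollary \ref{Cor-M}. By \eqref{Holder} with $I=\bbr^+$, Lemma
\ref{Lem-Red} applies.
\end{proof}

\section{Scattering in the energy space}\label{Sec-H1}

For $g=0$, Theorem \ref{Thm-H1} is the deterministic scattering theorem. Like \cite{HRZ19}, we
take that theorem as an input, in the following form.

\begin{theorem}\label{Thm-Det}
Let $1+4/d\leq\alpha\leq1+4/(d-2)$, let $(\rho,\gamma)$ be a Strichartz pair, and let $R>0$.
There is $\Lambda<\infty$ such that, for every initial value of $H^1$-norm at most $R$, the
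equation $\partial_tu=-i\Delta u+iF(u)$ has a global solution with
$\|u\|_{L^\gamma(\bbr;W^{1,\rho})}\leq\Lambda$.
\end{theorem}

See \cite{GV85} and \cite[Section 5]{TVZ07} for the interior of the range,
\cite{CKSTT08,RV07,V07} for the upper endpoint, and \cite{D12} for the lower one. The bound is
often stated in $L^{(d+2)(\alpha-1)/2}(\bbr\times\bbr^d)$. The form above then follows from
\eqref{pointwise}, \eqref{Stri} and Lemma \ref{Lem-Gron}, used with the pair $(2+4/d,2+4/d)$.

\begin{proof}[Proof of Theorem \ref{Thm-H1}]
Let $\kappa=0$. This time we take the Strichartz pair $(p,q)$ with $q=\alpha+1$, and we write
$Y(I)=L^q(I;W^{1,p})$. For $r=d(\alpha^2-1)/4$,
\[
 \frac1{p'}=\frac{\alpha-1}r+\frac1p,\qquad
 \frac1p-\frac1r=\frac12-\frac2{d(\alpha-1)}\in\Big[0,\frac1d\Big],
\]
so that $W^{1,p}\subset L^r$. Since $\alpha\geq2$, we have
$|F'(u)-F'(v)|\leq C(|u|+|v|)^{\alpha-2}|u-v|$, and H\"older's inequality yields
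\begin{equation}\label{Lip}
 |F(u)-F(v)|_{W^{1,p'}}\leq C(|u|_{W^{1,p}}+|v|_{W^{1,p}})^{\alpha-1}|u-v|_{W^{1,p}} .
\end{equation}
As $\alpha q'=q$, the case $v=0$ and Lemma \ref{Lem-Red} show that it suffices to prove
$X\in Y(\bbr^+)$ a.s.

We argue on a fixed path. Let $\eta_T(t)=S(t)(M(t)-M(T))$ for $0\leq T\leq\infty$. By Corollary
\ref{Cor-M} and \eqref{Stri}, $\eta_\infty\in Y(\bbr^+)$ and
\begin{equation}\label{tail}
 \|\eta_T\|_{Y(T,\infty)}\leq\|\eta_\infty\|_{Y(T,\infty)}+C|M(\infty)-M(T)|_{H^1}\to0
 \qquad\text{as }T\to\infty .
\end{equation}
Let $\Lambda$ be given by Theorem \ref{Thm-Det} for the pair $(p,q)$ and
$R=1+\sup_t|X(t)|_{H^1}$, which is finite by \eqref{decay}.

Suppose that $X\notin Y(\bbr^+)$. Then for every $T$ there is $T'>T$ with
$\|X\|_{Y(T,T')}=\Lambda+1$. Let $u$ be the deterministic solution with $u(T)=X(T)$. By
\eqref{mild},
\[
 X(t)-u(t)=\eta_T(t)+i\int_T^tS(t-s)(F(X)-F(u))\,ds .
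\]
By \eqref{Stri} and \eqref{Lip}, Lemma \ref{Lem-Gron} applies on $(T,T')$ with $\gamma=q$,
\[
 f=|X-u|_{W^{1,p}},\qquad h=C(|X|_{W^{1,p}}+|u|_{W^{1,p}})^{\alpha-1},\qquad
 H=C(2\Lambda+1)^{\alpha-1}.
\]
It gives
\[
 1\leq\|X-u\|_{Y(T,T')}\leq C(H)\|\eta_T\|_{Y(T,\infty)} .
\]
Since $H$ does not depend on $T$, this contradicts \eqref{tail}.
\end{proof}

\section{Proof of Theorem \ref{Thm-Large}}\label{Sec-Large}

We keep the contraction and the time change used in \cite{HRZ19}. The operator $\Gamma$ treats
both spaces at once, and a change of variables gives the probabilistic estimate.

Here $X$ is the unique maximal solution, see Section \ref{Sec-GWP}. Since $\vf$ does not depend
on $x$ and $de^\vf=e^\vf(\sum_kG_kd\beta_k-\mu\,dt)$, the process $e^\vf z$ solves
\eqref{equa-x} if and only if
\[
 z(t)=\Phi_hz(t):=S(t)X_0-i\lambda\int_0^tS(t-s)h(s)F(z(s))\,ds,\qquad h=e^{(\alpha-1)\Re\vf}.
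\]
We use the exponents \eqref{exponents}, for which now $\theta<\infty$. Let $\|\cdot\|$ be the
norm of $L^\infty(\bbr^+;L^2)\cap L^q(\bbr^+;L^p)$. The set $\{z:\|\Gamma z\|\leq R\}$ is
complete for the distance $\|z_1-z_2\|$, and on it $|z(t)|_p\leq CR$. As in \eqref{Holder},
\[
 \|\Gamma\Phi_hz\|\leq C|X_0|_\calh+C\|h\|_{L^\theta}R^\alpha,\qquad
 \|\Phi_hz_1-\Phi_hz_2\|\leq C\|h\|_{L^\theta}R^{\alpha-1}\|z_1-z_2\| .
\]
Take $R=C|X_0|_\calh+1$. Then there is $\ve>0$, independent of the noise, such that $\Phi_h$ is
a contraction of this set whenever $\|h\|_{L^\theta(\bbr^+)}\leq\ve$.

We apply this to $h1_{[0,\sigma]}$, where $\sigma=\inf\{t:\|h\|_{L^\theta(0,t)}\geq\ve\}$. The
fixed point $z$ is adapted, being the limit of the Picard iterates, so $X=e^\vf z$ up to time
$\sigma$. If $\|h\|_{L^\theta(\bbr^+)}<\ve$, then $\sigma=\infty$ and
$h\Gamma F(z)\in L^{q'}(\bbr^+;L^{p'})$. In that case $X$ is global, and $S(-t)z(t)$ converges
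in $\calh$ by \eqref{Stri}.

Finally, $\Re\vf=m-[m]$, where $m(t)=\sum_k\Re v_k\int_0^tg_k\,d\beta_k$ has quadratic
variation $[m]$ with $d[m]\geq(c_0\Re v_1)^2dt$. By the Dambis--Dubins--Schwarz theorem,
$m=W([m])$ for a Brownian motion $W$. Substituting $s=[m](t)$, we obtain
\[
 \int_0^\infty h^\theta\,dt\leq\frac1{(c_0\Re v_1)^2}\int_0^\infty e^{\theta(\alpha-1)(W(s)-s)}\,ds .
\]
The last integral is a.s.\ finite because $W(s)/s\to0$, and its law does not depend on $v_1$.
Hence $\bbp(\|h\|_{L^\theta(\bbr^+)}<\ve)\to1$ as $\Re v_1\to\infty$. \qed

\section{Strichartz and local smoothing estimates}\label{Sec-Stri}

We use two classical estimates for the free group. Let $I$ be an interval, $s\in I$, and
$u(t)=S(t)u_0+\int_s^tS(t-r)f(r)\,dr$. For any two Strichartz pairs we have \cite{KT98}
\begin{equation}\label{Stri}
 \|u\|_{L^{\gamma_1}(I;L^{\rho_1})}\leq C\big(|u_0|_2+\|f\|_{L^{\gamma_2'}(I;L^{\rho_2'})}\big).
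\end{equation}
Next, let $|u|_\call=|\jx^{-1}u|_{H^{1/2}}$ and $|f|_{\call'}=|\jx f|_{H^{-1/2}}$. Since $d\geq3$,
\begin{equation}\label{Smooth}
 \|u\|_{L^\infty(I;L^2)}+\|u\|_{L^2(I;\call)}\leq C\big(|u_0|_2+\|f\|_{L^2(I;\call')}\big).
\end{equation}
This is the theorem of Kato and Yajima \cite{KY89} that $\jx^{-1}(1-\Delta)^{1/4}$ is
supersmooth for $-\Delta$, in its time-dependent form \cite[Section 2]{DA15}. (Interchanging
the two factors gives an equivalent norm, and the $L^\infty(I;L^2)$ bound is dual to the
homogeneous estimate.) In both estimates $u\in C(I;L^2)$, and $C$ does not depend on $I$ or
$s$. If $I=[T,\infty)$ we may therefore also take $s=\infty$, and then $S(-t)u(t)\to u_0$ in
$L^2$ as $t\to\infty$.

The following stochastic Strichartz estimate goes back to \cite{BM14}. We include its proof.

\begin{lemma}\label{Lem-Stoch}
Let $\Psi$ be a predictable $L^2$-valued process with
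$A:=\int_0^\infty|\Psi|_2^2\,ds<\infty$ a.s., and let $m(t)=\int_0^tS(-s)\Psi(s)\,d\beta_k(s)$.
For each Strichartz pair with $\gamma<\infty$,
\[
 \bbe\sup_{t\geq0}|m(t)|_2^\gamma+\bbe\int_0^\infty|S(t)m(t)|_\rho^\gamma\,dt
 \leq C\,\bbe A^{\gamma/2}.
\]
Even if the right-hand side is infinite, almost surely $m(t)$ converges in $L^2$ and
$S(\cdot)m(\cdot)\in L^\gamma(\bbr^+;L^\rho)$.
\end{lemma}

\begin{proof}
For $2\leq\rho<\infty$, the Burkholder inequality
$\bbe|\int\Xi\,d\beta_k|_\rho^\gamma\leq C\bbe(\int|\Xi|_\rho^2\,ds)^{\gamma/2}$ holds for
predictable $L^\rho$-valued $\Xi$, see \cite{B97}. We apply it for a.e.\ fixed $t$, and then
use Minkowski's inequality ($\gamma\geq2$) and \eqref{Stri}:
\begin{align*}
 \bbe\int_0^\infty|S(t)m(t)|_\rho^\gamma\,dt
 &\leq C\bbe\int_0^\infty\Big(\int_0^\infty|S(t-s)\Psi(s)|_\rho^2\,ds\Big)^{\gamma/2}dt\\
 &\leq C\bbe\Big(\int_0^\infty\|S(\cdot-s)\Psi(s)\|_{L^\gamma(\bbr;L^\rho)}^2\,ds\Big)^{\gamma/2}
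 \leq C\bbe A^{\gamma/2}.
\end{align*}
The bound on the supremum is the Burkholder--Davis--Gundy inequality in $L^2$. For the last
assertion, stop when $\int_0^t|\Psi|_2^2\,ds$ reaches $n$. The stopped martingale is bounded in
$L^2(\Omega;L^2)$, so it converges. It satisfies the estimate above with a finite right-hand
side, and it equals $m$ on $\{A<n\}$.
\end{proof}

We also need a Gronwall inequality from \cite{FXC11}.

\begin{lemma}\label{Lem-Gron}
Let $2<\gamma<\infty$, $f\in L^\gamma(T,T')$ and $\|h\|_{L^{\gamma/(\gamma-2)}(T,T')}\leq H$. If
\[
 \|f\|_{L^\gamma(T,t)}\leq\ve+\|hf\|_{L^{\gamma'}(T,t)}\qquad\text{for all }t\in(T,T'],
\]
then $\|f\|_{L^\gamma(T,T')}\leq C(H)\ve$, where $C(H)$ depends only on $H$ and $\gamma$.
\end{lemma}

\begin{proof}
Cut $(T,T')$ into at most $1+(2H)^{\gamma/(\gamma-2)}$ intervals $(t_j,t_{j+1})$ on which $h$
has norm at most $1/2$. By H\"older's inequality, $a_j=\|f\|_{L^\gamma(T,t_j)}$ satisfies
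$a_{j+1}\leq\ve+Ha_j+a_{j+1}/2$. Since $a_0=0$, the claim follows by induction.
\end{proof}

The last result of this section is deterministic. It says that a function which is asymptotic
to a free wave is also asymptotic to a solution of \eqref{equa-lin}.

\begin{proposition}\label{Prop-V}
Let $\vf_*$ satisfy \eqref{vf-small}. For $s\geq0$ and $v_s\in H^1$, equation \eqref{equa-lin}
has a unique solution $V(\cdot,s)v_s\in C(\bbr^+;H^1)$ with value $v_s$ at time $s$. If
$w:\bbr^+\to\calh$ and $S(-t)w(t)$ converges in $\calh$ as $t\to\infty$, then so does
$V(0,t)w(t)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} For a first order operator $B=b\cdot\na+c$ we have
$\jx B\jx=\jx^2b\cdot\na+b\cdot x+\jx^2c$. If $\jx^2b\in W^{1,\infty}$ and
$\jx^2c\in L^\infty$, this maps $H^1$ to $L^2$ and $L^2$ to $H^{-1}$. By interpolation,
\[
 |Bu|_{\call'}\leq C\big(|\jx^2b|_{W^{1,\infty}}+|\jx^2c|_\infty\big)|u|_\call .
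\]
We apply this to $B_\psi:=e^{-\psi}\Delta e^\psi-\Delta$, for which $b=2\na\psi$ and
$c=\Delta\psi+\na\psi\cdot\na\psi$, and to the commutators
\[
 [\partial_j,B_\psi]=\partial_jb\cdot\na+\partial_jc,\qquad
 [J_j,B_\psi]=-\kappa b_j-2i\tau[\partial_j,B_\psi].
\]
For $|\psi|_\calb\leq1$ we obtain
\begin{equation}\label{B-bound}
 |B_\psi u|_{\call'}\leq C|\psi|_\calb|u|_\call,\qquad
 |\Gamma B_\psi u|_{\call'}\leq C\tau|\psi|_\calb|\Gamma u|_\call .
\end{equation}

\emph{Step 2.} Let $I\subset\bbr^+$ be a closed interval, and let $\psi\in C(I;\calb)$ satisfy
$\tau|\psi|_\calb\leq\ve_0$ on $I$, where $\ve_0$ is a small constant. Let $f\in\calh$ and
$s\in I$, where $s=\infty$ is allowed if $I$ is unbounded. By \eqref{commute}, \eqref{Smooth}
and \eqref{B-bound}, the right-hand side of
\[
 v(t)=S(t)f-i\int_s^tS(t-r)B_{\psi(r)}v(r)\,dr
\]
is a contraction for the norm $\|\Gamma v\|_{L^2(I;\call)}$. The fixed point solves
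$\partial_tv=-ie^{-\psi}\Delta(e^\psi v)$. By \eqref{Smooth} again, it belongs to $C(I;\calh)$
and satisfies
\begin{equation}\label{v-bound}
 \sup_{t\in I}|S(-t)v(t)|_\calh\leq C|f|_\calh,\qquad\lim_{t\to s}|S(-t)v(t)-f|_\calh=0 .
\end{equation}
Since $H^1\subset\call$, \eqref{Smooth} and the first bound in \eqref{B-bound}, used on compact
subintervals, give uniqueness for the Cauchy problem in $C(I;H^1)$.

\emph{Step 3.} By \eqref{vf-small}, Step 2 applies to $\psi=\vf_*$ on some interval
$[T,\infty)$. By uniform continuity, $[0,T]$ is a finite union of intervals $[t_j,t_{j+1}]$ on
which it applies to $\psi=\vf_*-\vf_*(t_j)$. On such an interval, $v$ solves \eqref{equa-lin}
if and only if $e^{\vf_*(t_j)}v$ solves the equation of Step 2, and multiplication by
$e^{\pm\vf_*(t_j)}$ is bounded on $H^1$ and $\Sigma$. Joining the intervals, for $\kappa=0$ and
for the given $\kappa$, we obtain the operators $V(t,s)$ and their boundedness on $\calh$.

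Now let $f=\lim_{t\to\infty}S(-t)w(t)$, and let $v$ be the solution on $[T,\infty)$ from Step 2
with $s=\infty$. The first part of \eqref{v-bound}, with initial time $t\geq T$, gives
\[
 |S(-T)V(T,t)(w(t)-v(t))|_\calh\leq C|S(-t)(w(t)-v(t))|_\calh\to0\qquad\text{as }t\to\infty .
\]
Since $V(T,t)v(t)=v(T)$ and $V(0,T)S(T)$ is bounded on $\calh$, it follows that
$V(0,t)w(t)\to V(0,T)v(T)$ in $\calh$.
\end{proof}

\section{Appendix}

Throughout the Appendix the exponents are those of \eqref{exponents}.

\subsection{Proof of the It\^o formula \eqref{Ito}}\label{Sec-Ito}

As for deterministic conservation laws \cite{O06}, the Strichartz regularity of $X$ is enough
to justify the formal computation. Fix a bounded time interval $[0,T]$, and let
$\calw^r=\{u:\Gamma(0)u\in L^r\}$. The map $F:\calw^p\to\calw^{p'}$ is continuous, because
$u\mapsto F'(u)$ and $u\mapsto|u|^{\alpha-1}$ are continuous from $L^p$ to $L^{p/(\alpha-1)}$.
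Also $\calw^{p'}\subset L^2$, because $2d/(d+2)\leq p'\leq2$. Hence
\[
 D(t,u,f):=2\kappa\tau P(u)+8\tau^2(\na F(u),i\na u)+2(u,if)+2(Ju,iJf)+8\tau^2(F(u),if)
\]
is continuous in $(u,f)\in\calw^p\times\calw^{p'}$.

For $f=F(u)$, the third and fifth terms vanish. Expanding $J$ and using
$\Re(\bar u\na f-\bar f\na u)=\frac{\alpha-1}p\na|u|^p$, we find
\begin{align*}
 2(Ju,iJf)+8\tau^2(\na f,i\na u)&=4\kappa\tau\big((xu,\na f)-(\na u,xf)\big)\\
 &=4\kappa\tau\,\frac{\alpha-1}p\int x\cdot\na|u|^p\,dx=-\kappa\nu\tau P(u).
\end{align*}
Thus $D(t,u,F(u))=\kappa(2-\nu)\tau P(u)$.

The operators $Q_\ve=e^{\ve\Delta}$, $0<\ve\leq1$, are uniformly bounded on $\calw^r$,
$1<r<\infty$, and tend strongly to the identity. For fixed $\ve$, the maps
$\Delta Q_\ve:\calh\to\calh$ and $Q_\ve:\calw^{p'}\to\calh$ are bounded. So $X_\ve=Q_\ve X$ is
an It\^o process in the Hilbert space $\calh$:
\[
 dX_\ve=\big(-i\Delta X_\ve+iQ_\ve F(X)-Q_\ve(\mu X)\big)dt+\sum_kQ_\ve(G_kX)\,d\beta_k .
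\]
Since $\calh\subset L^p$ and $p>2$, the function $E$ is $C^2$ on $[0,T]\times\calh$, with
derivatives uniformly continuous on bounded sets. The standard It\^o formula
\cite[Chapter 4]{DZ14} therefore applies. The quadratic part of $E$ is constant along the free
flow by \eqref{commute}, so that
\[
 \partial_tE+E'[-i\Delta X_\ve]=2\kappa\tau P(X_\ve)+8\tau^2(\na F(X_\ve),i\na X_\ve).
\]
With all derivatives of $E$ taken at $X_\ve$, we obtain
\begin{align*}
 dE(t,X_\ve)={}&D(t,X_\ve,Q_\ve F(X))\,dt+\frac12\sum_kE''[Q_\ve(G_kX),Q_\ve(G_kX)]\,dt\\
 &-E'[Q_\ve(\mu X)]\,dt+\sum_kE'[Q_\ve(G_kX)]\,d\beta_k .
\end{align*}

Let $\ve\to0$. For a.e.\ $t$ we have $X(t)\in\calw^p$, and then the first integrand tends to
$D(t,X,F(X))$. By \eqref{pointwise} it is bounded by $K(1+|\Gamma X|_p^2)$, which is integrable
on $[0,T]$ since $q\geq2$. As $X\in C([0,T];\calh)$ and $g$ is bounded on $[0,T]$, the other
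integrands are bounded by some $K$ and converge pointwise to those in \eqref{Ito}. By dominated
convergence, the time integrals converge a.s.\ and the stochastic integrals converge in
probability. This proves \eqref{Ito}. The proof applies equally to a solution defined up to a
stopping time. \qed

\subsection{Proof of Theorem \ref{Thm-GWP}}\label{Sec-GWP}

We combine a truncation, as in \cite{BD99}, with Kato's two-norm contraction \cite{K87}; see
also \cite{SW26}. For $R>|X_0|_p$ let $F_R(u)=F(\min\{1,R/|u|_p\}u)$. The radial retraction
onto a ball is $2$-Lipschitz, so
\[
 |F_R(u)-F_R(v)|_{p'}\leq CR^{\alpha-1}|u-v|_p,\qquad
 |\Gamma F_R(u)|_{p'}\leq\alpha R^{\alpha-1}|\Gamma u|_p .
\]
Let $I=[t_0,t_0+\ell]\subset[0,T]$ with $\ell\leq1$, and let $\|\cdot\|_I$ be the norm of
$L^q(\Omega;L^\infty(I;L^2)\cap L^q(I;L^p))$. For an $\mathscr F_{t_0}$-measurable
$\xi\in L^q(\Omega;\calh)$ and predictable $u$, put
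\[
 \Phi u(t)=S(t-t_0)\xi+\int_{t_0}^tS(t-s)\Big((-i\lambda F_R(u)-\mu u)\,ds+\sum_kG_ku\,d\beta_k\Big).
\]
By \eqref{pointwise}, \eqref{Stri} and Lemma \ref{Lem-Stoch},
\[
 \|\Phi u-\Phi v\|_I\leq c_\ell\|u-v\|_I,\qquad
 \|\Gamma\Phi u\|_I\leq C\|\Gamma(t_0)\xi\|_{L^q(\Omega;L^2)}+c_\ell\|\Gamma u\|_I,
\]
where $c_\ell=C(R,T)(\ell^{1/\theta}+\ell^{1/2})$. As $\theta<\infty$, we can choose
$\ell=\ell(R,T)$ with $c_\ell\leq1/2$. The iterates $\Phi^n0$ then converge to a fixed point
$u$, and $\|\Gamma u\|_I<\infty$ by lower semicontinuity. Since $\ell$ does not depend on
$\xi$, repeating this gives a global solution $X^R$ of the truncated equation. By \eqref{Stri}
and Lemma \ref{Lem-Stoch}, it is continuous in $\calh$ and has the regularity stated in the
theorem. It solves \eqref{equa-x} up to $\sigma_R=\inf\{t:|X^R(t)|_p\geq R\}$.

Suppose that $u,v$ solve \eqref{equa-x} up to a stopping time $\sigma$ before which their
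$H^1$-norms are bounded by a constant. The Lipschitz bound, applied with large $R$ to
$1_{[0,\sigma]}u$ and $1_{[0,\sigma]}v$ on successive intervals, shows that $u=v$ up to
$\sigma$. By localization, solutions are unique, and the $X^R$ combine to the maximal solution
on $[0,\sup_R\sigma_R)$. So far the sign of $\lambda$ has played no role.

If $\lambda=-1$, Lemma \ref{Lem-E} holds for the solution stopped at $\sigma_R$. With
$\kappa=0$, and since $g$ is bounded on $\Omega\times[0,T]$, it gives
$R^p\,\bbp(\sigma_R\leq T)\leq C(T)E(0,X_0)$. Hence $\sup_R\sigma_R=\infty$ a.s. \qed

\end{document}
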